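\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\vfi}{\varphi}
\newcommand{\izi}{\int_0^{\infty}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Static solutions for the Chern-Simons-Schr\"odinger system]{A short proof of the existence of positive energy static solutions for the Chern-Simons-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
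We give a short and elementary proof of a theorem of Azzollini and Pomponio: for every $p>3$, the Chern-Simons-Schr\"odinger system has a static solution with positive energy. The solution is a radial ground state. We also show that its charge is finite for every $p>3$, which they had proved for $p>9$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Chern-Simons-Schr\"odinger system
\begin{equation}\label{css}\tag{$\mathcal{CSS}$}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\\
\partial_0A_1-\partial_1A_0={\rm Im}(\bar\phi D_2\phi),\\
\partial_0A_2-\partial_2A_0=-{\rm Im}(\bar\phi D_1\phi),\\
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2,
\end{array}
\end{equation}
for a matter field $\phi:\R\times\RD\to\mathbb C$ and real gauge potentials $A_0,A_1,A_2$, where $D_\mu=\partial_\mu+iA_\mu$. The cubic case $p=3$ is the model of Jackiw and Pi \cite{JP1,JP2}. They fix the gauge by asking that ${\bf A}=(A_1,A_2)$ be divergence free and that
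\begin{equation}\label{fo}\tag{$\mathcal{FO}$}
A_0(x)=O(1/|x|),\qquad |{\bf A}(x)|=O(1/|x|)\qquad\hbox{as }|x|\to\infty.
\end{equation}

We look for static, that is time-independent, solutions in the radial form of Byeon, Huh and Seok \cite{BHS}. Given a real radial function $u$, put
\[
h_u(r)=\frac12\int_0^r su^2(s)\,ds,\qquad U_u(r)=\frac{h_u^2(r)}{r^2},\qquad V_u(r)=\int_r^\infty\frac{h_u(s)}{s}u^2(s)\,ds,
\]
with $U_u(0)=0$, and
\begin{equation}\label{ansatz}
\phi=u(|x|),\qquad A_0=V_u(|x|),\qquad {\bf A}=\frac{h_u(|x|)}{|x|^2}(-x_2,x_1).
\end{equation}
The system then reduces to the zero mass problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta u+(U_u+V_u)u=|u|^{p-1}u&\hbox{in }\RD,\\
u(x)\to0&\hbox{as }|x|\to\infty.
\end{cases}
\end{equation}
The energy and the charge of \eqref{ansatz} are
\[
E(u)=\frac12\int_\RD\big(|\nabla u|^2+U_uu^2\big)\,dx-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad Q(u)=\frac12\|u\|_2^2.
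\]

For $p=3$, problem \eqref{P} has explicit self-dual solutions, whose energy is zero \cite{BHS,JP1}. The range $p>3$ was first treated by Azzollini and Pomponio \cite{AP}. They add a mass term $\varepsilon u$, take the solutions of \cite{BHS} for the perturbed equation, and let $\varepsilon\to0$ by concentration-compactness. The sign of the energy then comes from Nehari and Pohozaev identities.

Direct variational approaches were found recently. Perera \cite{Pe} obtains infinitely many weak solutions with positive energy from a general theory of zero mass equations. The shortest earlier proof we know is that of Marinho and Perera \cite[Theorem 1.4]{MP}, who also obtain infinitely many solutions. They show that the finite energy functions form a uniformly convex Banach space, compactly embedded in $L^{p+1}(\RD)$. They then use the scaling $u\mapsto\lambda u(\lambda\,\cdot)$ and a functional satisfying the Palais-Smale condition on a manifold in that space. Its minimum gives a positive ground state.

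Our purpose is to prove the theorem of \cite{AP} from scratch, essentially by calculus on the half-line. We use the same notion of solution.

\begin{definition}
A \emph{classical solution} of \eqref{P} is a radial $u\in C^2(\RD)$ for which $U_u$ and $V_u$ are finite and continuous on $\RD$ and \eqref{P} holds pointwise.
\end{definition}

\begin{definition}
Let $\calh^{2,4}_r(\RD)$ be the completion of the radial functions of $C_0^\infty(\RD)$ in the norm $\|\nabla\cdot\|_2+\|\cdot\|_4$. We write $\calh$ for the set of its elements with finite energy, and $\cals$ for the set of nonzero classical solutions lying in $\calh$.
\end{definition}

The main result is \cite[Theorem 1.6]{AP}.

\begin{theorem}\label{th:main}
Let $p>3$. Then \eqref{P} has a positive classical solution $u\in\calh$ with $E(u)>0$. The quadruplet $(\phi,A_0,A_1,A_2)$ given by \eqref{ansatz} belongs to $C^2(\RD)\times(C^1(\RD))^3$, is a static solution of \eqref{css}, and satisfies
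\[
\lim_{|x|\to\infty}A_0(x)=0,\qquad A_1,A_2\in L^\infty(\RD).
\]
\end{theorem}

We obtain $u$ by rescaling an extremal function of an interpolation inequality. This scheme is not new. It goes back to Weinstein \cite{W}, it was applied to zero mass Schr\"odinger-Poisson-Slater equations in \cite{MMV}, and our extremal problem is equivalent to the minimization in \cite{MP}. The simplification is that the theory built around this problem can be dropped.
\begin{itemize}
\item A maximizing sequence converges pointwise, and this is enough. We put no norm, and not even a linear structure, on the finite energy functions.
\item Along a test function supported away from the origin, the nonlocal term is a polynomial in one real variable. So we need no $C^1$ functional, constraint manifold or Palais-Smale condition.
\item Regularity follows by integrating the radial equation once.
\item The energy is an explicit function of the scaling parameter, so its sign requires no Nehari or Pohozaev identity.
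\end{itemize}

One further identity shows that the same function is a ground state. This recovers \cite[Theorem 1.7]{AP}.

\begin{theorem}\label{th:gs}
Let $p>3$. The solution $u$ constructed for Theorem \ref{th:main} satisfies $E(u)=\min_{v\in\cals}E(v)$.
\end{theorem}

The full requirement \eqref{fo} depends on the charge being finite. In \cite[Theorem 1.8]{AP} this is proved when $p>9$, for the particular solution found there. Both restrictions can be removed. To our knowledge, the next statement is new.

\begin{theorem}\label{th:charge}
Let $p>3$. Every classical solution $u$ of \eqref{P}, of whatever sign, belongs to $H^1(\RD)$. In particular its energy and charge are finite. Moreover \eqref{fo} holds, in the stronger form
\[
|{\bf A}(x)|\le\frac{Q(u)}{2\pi|x|},\qquad 0\le A_0(x)\le\left(\frac{Q(u)}{2\pi|x|}\right)^2.
\]
\end{theorem}

Section \ref{se:setting} solves the extremal problem, and Section \ref{se:existence} deduces Theorem \ref{th:main}. Theorems \ref{th:gs} and \ref{th:charge} are proved in Sections \ref{se:energy} and \ref{se:charge}, neither of which is needed for Theorem \ref{th:main}.

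Throughout, $p>3$. We identify a radial function with its profile in $r=|x|$, a prime denotes $d/dr$, and $\|\cdot\|_q$ is the norm of $L^q(\RD)$. When $u$ is fixed we write $h,U,V$ for $h_u,U_u,V_u$.

\section{The functional setting}\label{se:setting}

For a locally absolutely continuous $u:(0,\infty)\to\R$, set
\[
K(u)=\izi\Big(ru'^2+\frac{h_u^2u^2}{r}\Big)dr,\qquad P(u)=\izi r|u|^{p+1}\,dr,
\]
and let $X$ be the set of such functions with $K(u)<\infty$. Thus
\[
E=2\pi\Big(\frac K2-\frac P{p+1}\Big).
\]
The function $u_\lambda(r)=\lambda u(\lambda r)$, $\lambda>0$, has $h_{u_\lambda}(r)=h_u(\lambda r)$, and therefore
\begin{equation}\label{scaling}
K(u_\lambda)=\lambda^2K(u),\qquad P(u_\lambda)=\lambda^{p-1}P(u).
\end{equation}

Let $u\in X\setminus\{0\}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{log}
|u(r)-u(1)|^2\le K(u)\,|\log r|,
\end{equation}
so $h$ is finite. Since $h$ is nondecreasing and eventually positive, $K(u)<\infty$ also gives
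\begin{equation}\label{tail}
\int_a^\infty(1+h)^2u^2\,\frac{dr}{r}<\infty\qquad\hbox{for every }a>0.
\end{equation}
In particular $V$ is finite on $(0,\infty)$ and tends to $0$ at infinity.

The first inequality below is a form of \cite[Proposition 2.4]{BHS}. The second is a radial bound in the manner of Strauss \cite{S}; see \cite{AP,Pe} for related ones.

\begin{lemma}\label{le:est}
If $u\in X$, then
\[
\izi ru^4\,dr\le2K(u)\qquad\hbox{and}\qquad r|u(r)|^3\le5K(u)\quad\hbox{for all }r>0.
\]
\end{lemma}

\begin{proof}
We may assume $u\ne0$. By \eqref{tail}, $(1+h)u\to0$ along a sequence $R_n\to\infty$. Since $h'=ru^2/2$,
\[
\tfrac12ru^4=(hu^2)'-2huu'\le(hu^2)'+ru'^2+\frac{h^2u^2}{r}.
\]
Integrate over $(1/n,R_n)$. The boundary term at $1/n$ is nonpositive and the one at $R_n$ tends to $0$, so the first inequality follows. Using $u(R_n)\to0$ and the Cauchy-Schwarz inequality, we then get
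\[
r|u(r)|^3\le3\int_r^\infty su^2|u'|\,ds\le3\sqrt{2K(u)}\sqrt{K(u)}\le5K(u).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:max}
The number $M=\sup\{P(v):v\in X,\ K(v)\le1\}$ is positive and finite, and
\begin{equation}\label{gn}
P(v)\le MK(v)^{\frac{p-1}2}\qquad\hbox{for all }v\in X.
\end{equation}
Moreover, there is a nonnegative $w\in X$ with $K(w)=1$ and $P(w)=M$.
\end{proposition}

\begin{proof}
As $C_0^\infty(0,\infty)\subset X$, \eqref{scaling} gives $M>0$. If $K(v)\le1$, then by Lemma \ref{le:est} and \eqref{log},
\begin{equation}\label{dom}
|v(r)|\le2+|\log r|^{1/2},\qquad\int_R^\infty r|v|^{p+1}\,dr\le2\big(2R^{-1/3}\big)^{p-3}
\end{equation}
for all $r,R>0$. Take a maximizing sequence $\{v_n\}_n$. Along a subsequence, $v_n(1)\to c$ and $\sqrt r\,v_n'\rightharpoonup g$ weakly in $L^2(0,\infty)$. Hence, for every $r>0$,
\[
v_n(r)\to w(r):=c+\int_1^r\frac{g(s)}{\sqrt s}\,ds.
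\]
The first bound in \eqref{dom} allows dominated convergence on each interval $(0,R)$, so
\[
h_{v_n}(R)\to h_w(R),\qquad\int_0^Rr|v_n|^{p+1}\,dr\to\int_0^Rr|w|^{p+1}\,dr<\infty.
\]
Weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give $K(w)\le1$. Since $p>3$, the second bound in \eqref{dom} makes the remaining part of $P$ uniformly small for large $R$. Thus $M=P(w)<\infty$. Replacing $w$ by $|w|$ changes neither $K$ nor $P$.

For $v\ne0$ we have $K(v)>0$, and \eqref{gn} follows from \eqref{scaling} with $\lambda=K(v)^{-1/2}$. Applied to $w$, it forces $K(w)=1$.
\end{proof}

\section{Construction of a static solution}\label{se:existence}

With $M$ and $w$ as in Proposition \ref{pr:max}, define
\begin{equation}\label{lambda}
u=w_\lambda,\qquad\hbox{where}\quad\lambda^{p-3}=\frac{p+1}{(p-1)M}.
\end{equation}
By \eqref{scaling}, $u$ gives equality in \eqref{gn}, and
\begin{equation}\label{energy}
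K(u)=\lambda^2,\qquad P(u)=\frac{p+1}{p-1}\lambda^2,\qquad E(u)=\pi\,\frac{p-3}{p-1}\,\lambda^2>0.
\end{equation}

\begin{proposition}\label{pr:sol}
The function $u$ is a positive classical solution of \eqref{P}.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation for $r>0$.} Let $\vfi\in C_0^\infty(0,\infty)$ and $t\in\R$. Then
\[
h_{u+t\vfi}=h+tk+t^2h_\vfi,\qquad k(r)=\int_0^rsu\vfi\,ds,
\]
where $k$ and $h_\vfi$ are bounded and vanish near $0$. So $\big(h_{u+t\vfi}^2(u+t\vfi)^2-h^2u^2\big)/r$ is a polynomial in $t$ whose coefficients are continuous in $r$, vanish near $0$, and are $O\big((1+h)u^2/r\big)$ for large $r$. By \eqref{tail} they are integrable. Hence $u+t\vfi\in X$, the function $t\mapsto K(u+t\vfi)$ is a polynomial, and
\[
\frac12\frac{d}{dt}K(u+t\vfi)\Big|_{t=0}=\izi\Big(ru'\vfi'+\frac{h^2}{r}u\vfi+\frac{hu^2}{r}k\Big)dr=\izi r\big(u'\vfi'+(U+V)u\vfi\big)dr.
\]
In the last step we integrated by parts, using $hu^2/r=-V'$ and $V(\infty)=0$.

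By \eqref{gn}, the function $t\mapsto MK(u+t\vfi)^{\frac{p-1}2}-P(u+t\vfi)$ is nonnegative. It vanishes at $t=0$, so its derivative vanishes there too. Since $(p-1)MK(u)^{\frac{p-3}2}=p+1$ by \eqref{lambda}, this says that
\[
\izi r\big(u'\vfi'+(U+V)u\vfi-u^p\vfi\big)dr=0.
\]
In other words, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{ode}
(ru')'=rf,\qquad f:=(U+V)u-u^p.
\end{equation}
As $f$ is continuous, $u\in C^2(0,\infty)$.

\emph{Step 2: the origin.} As $r\to0$, \eqref{log} gives $u=O(|\log r|^{1/2})$ and hence $h=O(r^2|\log r|)$. Therefore $U\to0$, $V$ has a finite limit, and $f=O(|\log r|^{p/2})$. By \eqref{ode}, $ru'$ has a finite limit at $0$, which must be $0$ because $\int_0^1ru'^2\,dr<\infty$. So
\[
u'(r)=\frac1r\int_0^rsf(s)\,ds\to0,
\]
and $u$, and with it $f$, extends continuously to $r=0$. The same formula now shows that $u'/r$ and $u''=f-u'/r$ both tend to $f(0)/2$. These are the eigenvalues of the Hessian of $u(|x|)$, which thus extends continuously to the origin. Hence $u\in C^2(\RD)$ and $\Delta u=f$ in $\RD$.

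\emph{Step 3: decay and sign.} By Lemma \ref{le:est}, $u\to0$ at infinity. The function $u$ is nonnegative and nonzero, and $-\Delta u+(U+V)u\ge0$ with $U+V$ continuous and nonnegative. Such a function is everywhere positive, by the strong maximum principle \cite[Theorem 3.5]{GT}.
\end{proof}

It remains to return to the system. This computation is as in \cite{BHS}.

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $u$ of \eqref{lambda} is a positive classical solution, and its energy is finite and positive by \eqref{energy}. We have $\nabla u\in L^2(\RD)$ and, by Lemma \ref{le:est}, $u\in L^4(\RD)$. If $\chi\in C_0^\infty(\RD)$ is radial and equals $1$ near $0$, and $\chi_R=\chi(\cdot/R)$, then
\[
\|u\nabla\chi_R\|_2\le\|u\|_4\|\nabla\chi_R\|_4=O(R^{-1/2}).
\]
So cutting off and mollifying shows that $u\in\calh$.

The function
\[
a(x)=\frac{h(|x|)}{|x|^2}=\frac12\int_0^1\tau u^2(\tau x)\,d\tau
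\]
is in $C^2(\RD)$, and ${\bf A}=a\,(-x_2,x_1)$, $\nabla A_0=-au^2x$. Hence all three potentials are in $C^1(\RD)$, and
\[
-\partial_1A_0=A_2u^2,\qquad-\partial_2A_0=-A_1u^2,\qquad\partial_1A_2-\partial_2A_1=\frac{h'}{r}=\frac12u^2.
\]
Since ${\rm Im}(\bar\phi D_j\phi)=A_ju^2$, these are the last three equations of \eqref{css}. Since $\nabla\cdot{\bf A}=0$, ${\bf A}\cdot\nabla u=0$ and $|{\bf A}|^2=U$, the first one is the equation in \eqref{P}. Finally, $A_0=V\to0$ at infinity, and $|{\bf A}|=h/r\le\frac12K(u)^{1/2}$ by the Cauchy-Schwarz inequality and Lemma \ref{le:est}.
\end{proof}

\section{Least energy static solutions}\label{se:energy}

To compare $u$ with the other elements of $\cals$ we need one combination of the Nehari and Pohozaev identities of \cite{AP}. It can be proved in a single step.

\begin{proposition}\label{pr:virial}
Every $v\in\cals$ satisfies $K(v)=\frac{p-1}{p+1}P(v)$.
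\end{proposition}

\begin{proof}
Note that $v\in X$ and that $v$ is bounded. Put $W=U_v+V_v$ and
\[
F=rvv'+\frac{r^2}{2}\big(v'^2-Wv^2\big)+\frac{r^2}{p+1}|v|^{p+1}.
\]
From $(r^2W)'=2rV_v$ and $(rv')'=r(W-|v|^{p-1})v$ we find
\[
F'=rv'^2+\frac{h_v^2v^2}{r}-\frac{p-1}{p+1}\,r|v|^{p+1}.
\]
Since $F(0)=0$, it follows that $F(r)\to\ell:=K(v)-\frac{p-1}{p+1}P(v)$ as $r\to\infty$. By Tonelli's theorem,
\[
\izi rV_vv^2\,dr=2\izi\frac{h_v^2v^2}{r}\,dr<\infty,
\]
so $F/r-(v^2/2)'$ is integrable on $(0,\infty)$. Therefore $\int_1^RF\,dr/r$ stays bounded as $R\to\infty$, which forces $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gs}]
Let $v\in\cals$. By Proposition \ref{pr:virial}, \eqref{gn} and \eqref{lambda},
\[
0<K(v)\le\frac{p-1}{p+1}MK(v)^{\frac{p-1}2}=\lambda^{3-p}K(v)^{\frac{p-1}2},
\]
that is, $K(v)\ge\lambda^2$. By Proposition \ref{pr:virial} again and \eqref{energy},
\[
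E(v)=\pi\,\frac{p-3}{p-1}K(v)\ge E(u).\qedhere
\]
\end{proof}

\section{Finiteness of the charge}\label{se:charge}

For $p=3$, the self-dual solutions of \cite{BHS,JP1} satisfy the Bogomol'nyi equation $u'+hu/r=0$. We show that for $p>3$ this equation survives at large distances as an inequality.

\begin{lemma}\label{le:bog}
Let $u$ be a classical solution of \eqref{P}, and choose $R>0$ so that $|u|^{p-3}\le\frac12$ on $[R,\infty)$. Then
\[
uu'+\frac hr\,u^2\le0\qquad\hbox{for }r\ge R.
\]
\end{lemma}

\begin{proof}
Let $G=\frac12u^2-V$, so that $rG'=ruu'+hu^2$. The equation gives
\begin{equation}\label{uu}
(ruu')'=ru'^2+r(U+V)u^2-r|u|^{p+1}.
\end{equation}
Adding $(hu^2)'=\frac12ru^4+2huu'$, we obtain
\[
\frac1r(rG')'=\Big(u'+\frac hr\,u\Big)^2+Vu^2+u^4\Big(\frac12-|u|^{p-3}\Big)\ge0\qquad\hbox{for }r\ge R.
\]
So on $[R,\infty)$ the function $G$ is convex in $\log r$. It tends to $0$ at infinity, hence it is nonincreasing there.
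\end{proof}

\begin{proof}[Proof of Theorem \ref{th:charge}]
Take $R$ as in Lemma \ref{le:bog}. If $h\le1$ everywhere, then $u\in L^2(\RD)$ by the definition of $h$. Otherwise $\sigma:=h(\rho)>1$ for some $\rho\ge R$. Then $h\ge\sigma$ on $[\rho,\infty)$, and Lemma \ref{le:bog} gives $(r^{2\sigma}u^2)'\le0$ there. So $u=O(r^{-\sigma})$, and again $u\in L^2(\RD)$.

Since $u$ is bounded, $P(u)<\infty$. Integrating \eqref{uu} over $(0,r)$, and using $uu'\le0$ for $r\ge R$, we get $K(u)\le P(u)$. Thus $u\in H^1(\RD)$ and $E(u)$ is finite. Lastly, $h$ increases to $Q(u)/2\pi$, so
\[
|{\bf A}|=\frac hr\le\frac{Q(u)}{2\pi r},\qquad0\le A_0=\int_r^\infty\frac{(h^2)'(s)}{s^2}\,ds\le\left(\frac{Q(u)}{2\pi r}\right)^2.\qedhere
\]
\end{proof}

\end{document}
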